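\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}
\title{Higher spin black holes in 3D:\\maximal entropy at fixed global charges and Cardy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy of black holes in three-dimensional $SL(N,\mathbb{R})\times SL(N,\mathbb{R})$ higher spin gravity is examined without assuming stationarity. For every $N\geq3$, it is shown that the higher spin charges can be given arbitrary values at fixed holonomy, with an arbitrarily small cost in energy. Hence these charges obey no extremality bound, and the supremum of the entropy at fixed global charges is exactly given by Cardy formula. Stationary black holes with higher spin charges turn out to be saddle points with infinitely many negative modes. A microscopic counterpart is also established: in any unitary modular invariant CFT with a primary current of spin $s\geq3$, fixing its zero mode anywhere in the range $E^{s/2}\lesssim|W_{0}|\ll E^{s-1}$ leaves the leading Cardy growth of the number of states unchanged.
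\end{abstract}
\maketitle

\section{Introduction}

Three-dimensional black holes with higher spin fields \cite{GK,AGKP,CM} allow one to compare black hole thermodynamics with conformal field theory well beyond General Relativity. Their energy was obtained from the canonical generators by P\'{e}rez, Tempo and Troncoso \cite{PTT}. For the particular $SL(3,\mathbb{R})$ solution of \cite{CM}, these authors also found that the first law holds with no higher spin work terms, and that the entropy coincides with Cardy formula \cite{Cardy}. Later developments made this agreement look accidental. The entropy of a generic stationary black hole \cite{PTT2,dBJ,CJS,BHPTT} falls below the Cardy value as soon as it carries higher spin charges, and these charges are limited by extremality bounds \cite{GK,BCFJ}. Such corrected entropies are regarded as the higher spin generalization of Cardy formula. They have been compared with CFT order by order in the chemical potential \cite{KP,GHJ}, and the corresponding phases have been studied among constant connections \cite{DFK,CS,BHPTT}.

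Constant connections need not be the dominant ones. In General Relativity with chemical potentials for the KdV charges, inhomogeneous black holes can have lower free energy than BTZ \cite{DS-KdV} (see also \cite{CDTW} for the microcanonical ensemble). Besides, in lattice models with two conserved quantities, the excess of one of them can be absorbed by very few degrees of freedom at a negligible cost in entropy \cite{RCKG,Rumpf}. One may then ask what the largest entropy compatible with a given set of higher spin charges actually is. Let $Q_{2}$ be the energy of one chiral sector, and $Q_{3},\dots,Q_{N}$ its higher spin charges. Here it is shown that, for every $N\geq3$, every $Q_{2}>0$ and arbitrary real $Q_{3},\dots,Q_{N}$, black holes with these charges exist, and that their entropies fulfill
\begin{equation}
\sup S=2\pi\sqrt{\frac{c}{6}Q_{2}}\ ,\qquad c=\frac{3l}{2G}\ . \label{main}
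\end{equation}
Thus, Cardy formula and the absence of higher spin work terms, found in \cite{PTT} for one solution, hold for the maximal entropy at all values of the charges. The stationary formula of \cite{dBJ,BHPTT} describes saddle points, which are not even local maxima of the entropy unless the higher spin charges vanish.

The next section collects what is needed about charges and entropy. Section \ref{spin3} deals with $N=3$, where everything can be written in closed form. Eq.~(\ref{main}) and the instability of the stationary black holes are proved for arbitrary $N$ in section \ref{spinN}, which also covers the commuting Gelfand-Dickey charges. In section \ref{micro} the corresponding statement is derived by counting states in the CFT at finite central charge. Section \ref{Discussion} contains some closing remarks.

\section{Black holes in the Chern-Simons formulation}

Gravity on AdS$_{3}$ coupled to fields of spins $3,\dots,N$ is governed by the difference of two Chern-Simons actions for $sl(N,\mathbb{R})$ connections \cite{Blencowe,BBS}, each of the form
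\begin{equation}
I_{CS}[A]=\frac{\kappa}{4\pi}\int\tr\left(AdA+\frac{2}{3}A^{3}\right)\ ,\qquad\kappa=\frac{c}{N(N^{2}-1)}\ ,
\end{equation}
where $c$ is the Brown-Henneaux central charge \cite{BH}. The two sectors are independent and their entropies add, so we deal with only one of them. The radial dependence is gauged away, which leaves a connection $a(t,\phi)$ with $\phi\sim\phi+2\pi$. A prime stands for $\partial_{\phi}$, and a bar for the average over the circle. In terms of the matrix units $e_{i,j}$, the principal $sl(2,\mathbb{R})$ is spanned by $L_{1}=\sum_{i}e_{i+1,i}$, $L_{-1}=-\sum_{i}i(N-i)e_{i,i+1}$ and $L_{0}=\mathrm{diag}(\rho)$, where
\begin{equation}
\rho_{i}=\frac{N+1}{2}-i\ ,\qquad\kappa|\rho|^{2}=\frac{c}{12}\ .
\end{equation}

\subsection{Global charges}

We adopt the asymptotic conditions of \cite{HR,CFPT},
\begin{equation}
a_{\phi}=L_{1}+\sum_{s=2}^{N}w_{s}\,\frac{L_{-1}^{s-1}}{\tr(L_{1}^{s-1}L_{-1}^{s-1})}\ , \label{hw}
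\end{equation}
with the chemical potentials placed in $a_{t}$ as in \cite{HPTT,BHPTT}, so that the $W_{N}$ symmetry is preserved. The variation of the canonical generators \cite{RT} is $\delta Q=\kappa\,\overline{\tr(\eta\,\delta a_{\phi})}$. For the asymptotic symmetry whose parameter $\eta$ has lowest weight component $L_{1}^{s-1}$, it integrates to
\begin{equation}
Q_{s}=\kappa q_{s}\ ,\qquad q_{s}:=\overline{w_{s}}\ . \label{charges}
\end{equation}
The total energy is $(Q_{2}^{+}+Q_{2}^{-})/l$.

A connection
\begin{equation}
a_{\phi}=L_{1}+\mathrm{diag}\,(p_{1},\dots,p_{N})\ ,\qquad\sum_{i}p_{i}(\phi)=0\ , \label{diag}
\end{equation}
is brought to the form (\ref{hw}) by a unique unipotent upper triangular gauge transformation \cite{DS}. This is the Miura map. It expresses $w_{s}$ as a polynomial in $p$ and its derivatives, of weight $s$ when $p$ and $\partial_{\phi}$ are assigned weight one. For either form of the connection, the first entry of a row vector that solves $\Psi^{\prime}=\Psi a_{\phi}$ is annihilated by one and the same operator,
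\begin{equation}
D=(\partial-p_{N})\cdots(\partial-p_{1})=\partial^{N}-w_{2}\,\partial^{N-2}+\cdots\ , \label{D}
\end{equation}
whose coefficients determine all the $w_{s}$. In particular,
\begin{equation}
w_{2}=\frac{1}{2}|p|^{2}+\rho\cdot p^{\prime}\ . \label{w2}
\end{equation}
An infinitesimal reparametrization $\xi(\phi)$ acts as $\delta p=(\xi p)^{\prime}-\rho\,\xi^{\prime\prime}$, and the higher spin currents in (\ref{hw}) are primary \cite{BFOFW}:
\begin{equation}
\delta w_{s}=\xi w_{s}^{\prime}+s\,\xi^{\prime}w_{s}\ ,\qquad s\geq3\ . \label{primary}
\end{equation}

\subsection{Entropy}

The stationary nonextremal black holes correspond to constant $p=\lambda$, with $\lambda_{1}>\dots>\lambda_{N}$, and BTZ is the case $\lambda\propto\rho$. On the branch connected to BTZ, which is the only one considered here, the entropy is \cite{dBJ,BHPTT}
\begin{equation}
S=2\pi\kappa\,\rho\cdot\lambda\ . \label{S}
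\end{equation}
By a black hole we mean any configuration that is obtained from a stationary one through a finite asymptotic symmetry, i.e., through a smooth path of periodic gauge transformations that preserve (\ref{hw}). The holonomy around the circle keeps its eigenvalues $e^{2\pi\lambda_{i}}$. Hence the entropy, like the horizon area for $N=2$, is still given by (\ref{S}). The same value is obtained directly in \cite{GPPTT}, where configurations with arbitrary $p(\phi)$ arise as regular Euclidean black holes for a suitable choice of Lagrange multipliers.\footnote{For constant Lagrange multipliers in the gauge (\ref{hw}) they are time-dependent Lorentzian solutions, and generically not Euclidean saddle points \cite{GPPTT}. They enter here as points of phase space that compete with the saddle points. The counting in section \ref{micro} makes no use of this assignment of entropy.}

The black holes with a given $\lambda$ are precisely the Miura images of the smooth periodic functions $p$ with $\overline{p}=\lambda$. Indeed, along the segment that joins $\lambda$ to such a $p$, the holonomy of (\ref{diag}) is triangular, with the fixed distinct eigenvalues $e^{2\pi\lambda_{i}}$. The fundamental solutions $\Psi$ for the corresponding connections (\ref{hw}) can then be chosen smoothly along the segment, all with the same monodromy. Their ratios provide the required gauge transformations.

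Conversely, along a path of asymptotic symmetries, let $y_{i}$ be the solutions of $Dy=0$ with $y_{i}(\phi+2\pi)=e^{2\pi\lambda_{i}}y_{i}(\phi)$. Let $\tau_{j}$ be the Wronskian of $y_{1},\dots,y_{j}$, with $\tau_{0}=1$. As long as no $\tau_{j}$ has a zero, (\ref{D}) holds with $p_{j}=(\log|\tau_{j}/\tau_{j-1}|)^{\prime}$, and $\overline{p}=\lambda$. This condition is open, and it holds at the stationary end of the path. It is also closed. By (\ref{w2}), $\overline{|p|^{2}}=2q_{2}$ remains bounded, and so does the oscillation of $\log|\tau_{j}|$ over a period. A limit of $\tau_{j}$ therefore either has no zeros or vanishes identically, and the latter is impossible for independent solutions.

From (\ref{w2}), the energy of any black hole reads
\begin{equation}
Q_{2}=\frac{\kappa}{2}\left(|\lambda|^{2}+\overline{|p-\lambda|^{2}}\right)\ , \label{Q2}
\end{equation}
and the Cauchy-Schwarz inequality yields
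\begin{equation}
S\leq2\pi\kappa|\rho||\lambda|\leq2\pi\sqrt{\frac{c}{6}Q_{2}}\ , \label{bound}
\end{equation}
with equality only for BTZ. This is the elementary half of (\ref{main}). It remains to see that the bound cannot be improved by fixing the higher spin charges.

\section{Spin-3 black holes}
\label{spin3}

For $N=3$ one has $\kappa=c/24$. Writing $p=(u+v,-2v,v-u)$, the Miura map becomes (cf.~\cite{GPPTT})
\begin{equation}
w_{2}=u^{2}+3v^{2}+2u^{\prime}\ ,\qquad w_{3}=2v(u^{2}-v^{2})+vu^{\prime}+3uv^{\prime}+v^{\prime\prime}\ ,
\end{equation}
so that
\begin{equation}
Q_{2}=\kappa\,\overline{u^{2}+3v^{2}}\ ,\qquad Q_{3}=2\kappa\,\overline{v(u^{2}-v^{2})+uv^{\prime}}\ ,\qquad S=4\pi\kappa\,\overline{u}\ . \label{N3}
\end{equation}
Constant fields with $u>3|v|$ give the known stationary result \cite{dBJ,BHPTT},
\begin{equation}
S_{\mathrm{stat}}=2\pi\sqrt{\frac{c}{6}Q_{2}}\,\cos\left[\frac{1}{3}\arcsin\frac{Q_{3}}{Q_{\mathrm{ext}}}\right]\ ,\qquad|Q_{3}|<Q_{\mathrm{ext}}:=\sqrt{\frac{32Q_{2}^{3}}{9c}}\ . \label{Sstat}
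\end{equation}
The term $uv^{\prime}$ in $Q_{3}$ plays no role in (\ref{Sstat}). Let us consider instead
\begin{equation}
u=u_{0}+\sqrt{3}\,\epsilon\cos n\phi\ ,\qquad v=\pm\epsilon\sin n\phi\ , \label{family}
\end{equation}
with $u_{0}>0$ and $n$ a positive integer. These black holes have the holonomy of BTZ, and their charges are
\begin{equation}
Q_{2}=\kappa(u_{0}^{2}+3\epsilon^{2})\ ,\qquad Q_{3}=\pm\sqrt{3}\,\kappa\,n\epsilon^{2}\ . \label{Qfamily}
\end{equation}
Any $Q_{2}>0$ and any $Q_{3}$ are then reached provided $n>\sqrt{3}|Q_{3}|/Q_{2}$, and the entropy is
\begin{equation}
S_{n}=2\pi\sqrt{\frac{c}{6}\left(Q_{2}-\frac{\sqrt{3}}{n}|Q_{3}|\right)}\ . \label{Sn}
\end{equation}
The extremality bound is thus absent. For $Q_{3}\neq0$ and $n$ large enough, $S_{n}$ exceeds (\ref{Sstat}), and the limit $n\rightarrow\infty$ proves (\ref{main}) for $N=3$.

\subsection{Thermodynamics}

The stationary black holes extremize $I=\beta(Q_{2}+\mu Q_{3})-S$. By (\ref{N3}), the part of $I$ that is quadratic in the deviations is
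\begin{equation}
\beta\kappa\;\overline{(1+2\mu v)\,\delta u^{2}+3(1-2\mu v)\,\delta v^{2}+4\mu u\,\delta u\,\delta v+2\mu\,\delta u\,\delta v^{\prime}}\ .
\end{equation}
On the $n$-th harmonic, the average defines a Hermitian $2\times2$ matrix with determinant
\begin{equation}
3-\mu^{2}\left(n^{2}+\frac{96}{c}Q_{2}\right)\ . \label{det}
\end{equation}
Only $n=0$ is probed within the family of constant connections. For any $\mu\neq0$, however, all the harmonics with $n^{2}>3/\mu^{2}-96Q_{2}/c$ contain a negative mode. Furthermore, if the sign in (\ref{family}) is opposite to that of $\mu$, eq.~(\ref{Qfamily}) shows that $I\rightarrow-\infty$ as $\epsilon$ grows, for any $n>\sqrt{3}/|\mu|$.

\section{Black holes for arbitrary $N$}
\label{spinN}

For $N>3$ there are several charges to be adjusted, and a ripple that supplies one of them can produce very large values of those with higher spin. This is dealt with by using a different wavelength for each spin.

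Let $B_{s}$ be the symmetric bilinear form such that $B_{s}(p,p)$ is the part of $q_{s}$ that is quadratic in $p$. It contains exactly $s-2$ derivatives. The first step is to show that $B_{s}$ is indefinite for $s\geq3$.

At linear order around $a_{\phi}=L_{1}$, gauge transformations act as $\delta a_{\phi}=\eta^{\prime}+[L_{1},\eta]$, and hence they do not mix different $sl(2,\mathbb{R})$ multiplets. Within the multiplet of $w_{s}$, the diagonal component is moved to the highest weight slot in $s-1$ steps, each of which produces one derivative and a nonzero numerical factor. Therefore
\begin{equation}
w_{s}=\sigma_{s}\cdot\partial^{s-1}p+O(p^{2})\ , \label{linear}
\end{equation}
where $\sigma_{s}$ is a nonzero multiple of the diagonal generator of the multiplet, so that $\sigma_{s}\cdot\rho=0$ for $s\geq3$. According to (\ref{primary}), $\delta q_{s}=(s-1)\overline{\xi^{\prime}w_{s}}$. Keeping the terms that are linear in $p$ on both sides, and setting $f=\xi^{\prime\prime}$, one obtains
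\begin{equation}
B_{s}(p,\rho f)=\frac{s-1}{2}\;\overline{f\,\sigma_{s}\cdot\partial^{s-2}p}\ , \label{Ward}
\end{equation}
for any $f$ with vanishing average. In particular, $B_{s}(\rho f,\rho f)=0$. Taking $f=\partial^{s-2}\cos\phi$ and $b=\sigma_{s}\cos\phi+x\rho f$, with $x$ a real constant, it follows that
\begin{equation}
B_{s}(b,b)=B_{s}(\sigma_{s}\cos\phi,\sigma_{s}\cos\phi)+\frac{s-1}{2}|\sigma_{s}|^{2}x\ ,
\end{equation}
which takes every real value. Hence, for each $s\geq3$ there are two profiles $b_{s}^{\pm}$, linear in $\cos\phi$ and $\sin\phi$, with
\begin{equation}
B_{s}(b_{s}^{\pm},b_{s}^{\pm})=\pm1\ . \label{indef}
\end{equation}
A profile $b_{2}^{+}$ with $B_{2}(b_{2}^{+},b_{2}^{+})=1$ exists as well, by (\ref{w2}).

Now let $p$ range over a set of trigonometric polynomials with bounded degree and bounded coefficients, and let $b$ be one of these profiles. For $|\epsilon|\leq1$ and large integer $n$,
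\begin{equation}
q_{r}[p+\epsilon\,b(n\phi)]=q_{r}[p]+\epsilon^{2}n^{r-2}B_{r}(b,b)+O(\epsilon^{2}n^{r-3})\ , \label{expansion}
\end{equation}
uniformly in $p$ and $\epsilon$. Indeed, the term linear in $\epsilon$ vanishes once $n$ exceeds the degree of $\delta q_{r}/\delta p$. All the remaining terms carry at least two factors of $\epsilon$. Apart from the one displayed, they come from monomials of $w_{r}$ that contain at least three fields, and hence at most $r-3$ derivatives.

Let us fix an arbitrary $\lambda$ and target values $q_{2}^{\ast},\dots,q_{N}^{\ast}$, subject only to
\begin{equation}
g:=q_{2}^{\ast}-\frac{1}{2}|\lambda|^{2}>0\ .
\end{equation}
Starting from $p_{[1]}=\lambda$, we define
\begin{equation}
p_{[s]}=p_{[s-1]}+\sqrt{|t_{s}|\,n_{s}^{2-s}}\;b_{s}^{\,\mathrm{sgn}\,t_{s}}(n_{s}\phi)\ ,\qquad s=2,\dots,N\ ,
\end{equation}
which depend continuously on the parameters $t_{s}$. For $s=2$ we take $n_{2}=1$ and $0\leq t_{2}\leq2g$, so that $q_{2}[p_{[2]}]-q_{2}^{\ast}=t_{2}-g$. For $s\geq3$ we take $|t_{s}|\leq R_{s}$, where $R_{s}$ and $n_{s}$ are chosen recursively. First,
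\begin{equation}
R_{s}=2+\max\left|q_{s}[p_{[s-1]}]-q_{s}^{\ast}\right|\ ,
\end{equation}
the maximum being taken over the ranges of $t_{2},\dots,t_{s-1}$. By (\ref{expansion}), the passage from $p_{[s-1]}$ to $p_{[s]}$ changes $q_{s}$ by $t_{s}+O(R_{s}/n_{s})$, and each $q_{r}$ with $r<s$ by $O(R_{s}/n_{s})$. We then choose $n_{s}$ so large that all these errors are smaller than $\min(1,g)/N$. The changes in the charges with $r>s$ need no estimate, since they are absorbed in the later $R_{r}$.

The accumulated error in each charge is smaller than $\min(1,g)$. Consequently, for every $s$ the function $q_{s}[p_{[N]}]-q_{s}^{\ast}$ is negative when $t_{s}$ is at the lower end of its range, and positive at the upper end, for all values of the other parameters. The Poincar\'{e}-Miranda theorem \cite{Kulpa} states that continuous functions on a box with this property have a common zero. At that point $p_{[N]}$ has exactly the prescribed charges, while $\overline{p_{[N]}}=\lambda$. The following has then been shown:

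\emph{For every $N\geq3$ and every $\lambda_{1}>\dots>\lambda_{N}$ with vanishing sum, there are smooth black holes with holonomy eigenvalues $e^{2\pi\lambda_{i}}$, any energy $Q_{2}>\kappa|\lambda|^{2}/2$, and any values of $Q_{3},\dots,Q_{N}$.}

By (\ref{Q2}), the only other black holes are the stationary ones, with $Q_{2}=\kappa|\lambda|^{2}/2$. This therefore describes completely how holonomies and charges can be combined. Choosing $\lambda\propto\rho$, and letting $\kappa|\lambda|^{2}/2$ approach $Q_{2}$ from below, the entropy approaches the bound (\ref{bound}), which proves (\ref{main}). The supremum is attained only if all the higher spin charges vanish.

\subsection{Thermodynamics}

For constant $p=\lambda$ the $q_{s}$ generate the invariant polynomials of $sl(N,\mathbb{R})$, so that they are good local coordinates when the $\lambda_{i}$ are distinct. The first law for stationary black holes, $dS=\sum_{s}\gamma_{s}\,dQ_{s}$, then defines the potentials $\gamma_{s}$, and $p=\lambda$ is a critical point of
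\begin{equation}
I[p]=\sum_{s=2}^{N}\gamma_{s}Q_{s}[p]-S[p]\ .
\end{equation}
Since $dS=2\pi\kappa\,\rho\cdot d\lambda$ and $dQ_{2}=\kappa\,\lambda\cdot d\lambda$, the potentials $\gamma_{3},\dots,\gamma_{N}$ all vanish only for BTZ. For any other stationary black hole, let $s\geq3$ be the highest spin with $\gamma_{s}\neq0$, and let $b$ be the profile $b_{s}^{\pm}$ whose sign is opposite to that of $\gamma_{s}$. Eq.~(\ref{expansion}) gives
\begin{equation}
I[\lambda+\epsilon\,b(n\phi)]-I[\lambda]=-\kappa\epsilon^{2}\left[|\gamma_{s}|\,n^{s-2}+O(n^{s-3})\right]\ . \label{negative}
\end{equation}
There is then a negative mode in every sufficiently high harmonic. Letting $n\rightarrow\infty$ at $\epsilon=1$ also shows that $I$ is unbounded from below.

The instability persists at fixed charges. For one such $n$ and small $\epsilon$, the charges change at order $\epsilon^{2}$, and they are restored by a shift of $\lambda$ of the same order. This shift affects $I$ only at order $\epsilon^{4}$, while now $\delta S=-\delta I>0$. Hence, \emph{BTZ is the only stationary black hole that is a local maximum of the entropy at fixed charges.}

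The chemical potentials may also be allowed to depend on the charges. Integrability of the energy, in the sense of \cite{PTT}, then requires them to be the derivatives of a Hamiltonian $\mathcal{F}(Q_{2},\dots,Q_{N})$. By virtue of (\ref{main}),
\begin{equation}
\inf_{p}\left(\beta\mathcal{F}-S\right)=\inf_{Q}\left[\beta\mathcal{F}(Q)-2\pi\sqrt{\frac{c}{6}Q_{2}}\,\right]\ .
\end{equation}
At any minimum of the right-hand side with $Q_{2}>0$, one has $\partial\mathcal{F}/\partial Q_{s}=0$ for $s\geq3$, so that there are no higher spin work terms for any choice of $\mathcal{F}$.

\subsection{Commuting charges}

The zero modes (\ref{charges}) are not in involution for general $N$. One may prefer to fix the Gelfand-Dickey Hamiltonians $H_{m}=\overline{\mathrm{res}\,D^{m/N}}$, with $m$ not a multiple of $N$, which do commute \cite{Dickey}. They have spin $m+1$, and $H_{1}\propto Q_{2}$. The construction above only uses that the charges are local, have different spins, and have indefinite quadratic parts. It then suffices to find the signature of the latter.

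Up to nonzero constant factors, $H_{m}$ generates the flow $\dot{D}=[(D^{m/N})_{+},D]$, which in terms of $p$ reads $\dot{p}=(\delta H_{m}/\delta p)^{\prime}$ \cite{KW,DS}. The eigenvalues of the quadratic part of $H_{m}$ on the $n$-th harmonic are thus proportional to the frequencies of the flow linearized around $p=0$. These can be computed in terms of $D$, because (\ref{linear}) is invertible for $n\neq0$. Setting $D=\partial^{N}+e^{in\phi}U(\partial)$, with $U$ a polynomial of degree at most $N-2$, the linearized flow is
\begin{equation}
\dot{U}(z)=\left[(z+in)^{m}-z^{m}\right]U(z)\quad\mathrm{mod}\ \left[(z+in)^{N}-z^{N}\right]\ .
\end{equation}
It is diagonalized by evaluating at the roots $z_{j}=ne^{-i\theta_{j}}/(2\sin\theta_{j})$, where $\theta_{j}=\pi j/N$ and $j=1,\dots,N-1$. Up to a common nonzero factor, the eigenvalues are therefore
\begin{equation}
n^{m-1}\,\frac{\sin m\theta_{j}}{\sin^{m}\theta_{j}}\ , \label{signature}
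\end{equation}
whose numerators are familiar from affine Toda theory \cite{KM}. For $2\leq m<N$, the sign is positive for $j=1$, and negative for the first $j$ with $mj>N$, which does not exceed $N-1$. The replacement $m\rightarrow2N-m$ reverses all the signs. Hence, \emph{eq.~(\ref{main}) also holds when all the $2N-4$ commuting charges of spins $3\leq m+1<2N$ are given arbitrary values.}

This range is optimal. For $m=2N-1$ the eigenvalues (\ref{signature}) have a common sign, so that the quadratic part controls $\Vert\partial^{N-1}p\Vert^{2}$, where the norm is that of $L^{2}$. A monomial of degree $d\geq3$ contains $2N-d$ derivatives, and after integrating by parts no factor carries more than $N-1$ of them. Let us estimate the two factors with most derivatives in $L^{2}$, and the others in $L^{\infty}$. At fixed $Q_{2}$, the Gagliardo-Nirenberg inequalities \cite{Nirenberg} bound the result by a constant times $1+\Vert\partial^{N-1}p\Vert$ raised to the power $(2N-1-d/2)/(N-1)<2$. The charge of spin $2N$ is then bounded on one side at fixed energy.

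\section{Microscopic counting}
\label{micro}

The mechanism relies on very short wavelengths, so one may wonder whether it survives quantization. Let us consider a unitary CFT with $c=\bar{c}$, a unique vacuum and a discrete spectrum, whose partition function and current correlators on the torus converge and are modular covariant. We assume that it contains a Hermitian primary current $W$ of spin $s\geq3$. The Virasoro modes are denoted by $\mathcal{L}_{n}$, the Hamiltonian is $H=\mathcal{L}_{0}+\bar{\mathcal{L}}_{0}-c/12$, and $\langle\cdots\rangle$ is the average in the state $\varrho=e^{-\beta H}/Z$.

By a current we mean any holomorphic field of definite weight $\Delta$ on the cylinder, including derivatives, composite fields and the identity. Their modes fulfill \cite{Zhu}
\begin{equation}
[X_{m},Y_{n}]=\sum_{j\geq0}\frac{m^{j}}{j!}\,(X_{[j]}Y)_{m+n}\ , \label{comm}
\end{equation}
where $X_{[j]}Y$ is a current of weight $\Delta_{X}+\Delta_{Y}-1-j$, and the sum is finite.

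\subsection{Charge carried by a single quantum}

For large $n$ we use the normalized creation operators $x=n^{1/2-\Delta}X_{-n}$, and their linear combinations with $n$-independent coefficients. Let $(x,y)$ be the coefficient of the identity current in $[x^{\dagger},y]$. By (\ref{comm}), it is independent of $n$ and equals the limit of $\langle0|x^{\dagger}y|0\rangle$. Eq.~(\ref{comm}) also gives
\begin{equation}
[W_{0},x]=n^{s-1}\tilde{x}\ , \label{tilde}
\end{equation}
where $\tilde{x}$ is the normalized mode of $W_{[0]}X$. Since $W_{0}|0\rangle=0$, the Hermitian form $(x,\tilde{y})$ is the limit of $n^{1-s}\langle0|x^{\dagger}W_{0}\,y|0\rangle$.

Let $x_{1}\propto\mathcal{L}_{-n}$ and $x_{2}\propto W_{-n}$ be of unit norm. They are orthogonal because $W$ is primary, and for the same reason
\begin{equation}
[W_{0},\mathcal{L}_{-n}]=(s-1)\,n\,W_{-n}\ ,
\end{equation}
which is the analogue of (\ref{Ward}). Thus $(x_{1},\tilde{x}_{1})=0$ and $(x_{2},\tilde{x}_{1})\neq0$, so that the matrix $(x_{i},\tilde{x}_{j})$ has negative determinant. There is then a combination $\alpha$ of $x_{1}$ and $x_{2}$ with
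\begin{equation}
(\alpha,\alpha)=1\ ,\qquad\nu:=(\alpha,\tilde{\alpha})\neq0\ ,
\end{equation}
and the sign of $\nu$ can be chosen at will. In particular, at every large level $n$, $W_{0}$ has eigenvalues of both signs and of size at least a constant times $n^{s-1}$. Hence $\tr\,e^{-\beta H+\gamma W_{0}}$ diverges for every real $\gamma\neq0$, as can be seen directly in the free field examples of \cite{KP}. This is the counterpart of $I$ being unbounded from below.

\subsection{Thermal estimates}

Modular covariance is used only through the following estimates for $\beta\rightarrow0$:
\begin{equation}
\log Z=\frac{\pi^{2}c}{3\beta}+o(\beta^{-1})\ ,\qquad\langle X_{0}^{1}\cdots X_{0}^{k}\rangle=O(\beta^{-\sum_{i}\Delta_{i}})\ ,\qquad\langle W_{0}^{4}\rangle=o(\beta^{-4s})\ . \label{estimates}
\end{equation}
The first one is Cardy's \cite{Cardy}. Since zero modes commute with $\varrho$, H\"{o}lder's inequality reduces the second one to the case of $\langle X_{0}^{k}\rangle$, with $X$ Hermitian and $k$ even. As $X_{0}$ is the average of $X(\phi)$, the triangle inequality for the Schatten $k$-norm of $\varrho^{1/2k}X_{0}\varrho^{1/2k}$ yields
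\begin{equation}
\langle X_{0}^{k}\rangle\leq\tr\left[\left(\varrho^{1/k}X(\phi=0)\right)^{k}\right]\ .
\end{equation}
This is the correlator of $k$ currents equally spaced along the thermal circle. A modular transformation turns it into $(2\pi/\beta)^{k\Delta}$ times a correlator at fixed distinct points of the spatial circle at low temperature, which tends to its finite vacuum value.

For the third estimate, note that $\langle W_{0}^{2}\rangle$ is the average over $\phi$ of $\tr[\varrho^{1/2}W(\phi)\varrho^{1/2}W(0)]$. By the Cauchy-Schwarz inequality, this function is bounded by its value at $\phi=0$, which is $O(\beta^{-2s})$. For fixed $\phi\neq0$ it is $o(\beta^{-2s})$, because in the dual channel the insertions are separated by two long tubes, and $\langle0|W|0\rangle=0$. Dominated convergence gives $\langle W_{0}^{2}\rangle=o(\beta^{-2s})$, and it only remains to use $\langle W_{0}^{4}\rangle^{2}\leq\langle W_{0}^{2}\rangle\langle W_{0}^{6}\rangle$.

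Let us now take $\beta\rightarrow0$ with $\beta n\rightarrow\infty$. In this limit, \emph{the thermal average of any fixed product of the operators $x$ and $y^{\dagger}$ tends to the Fock vacuum average for free oscillators with $[y^{\dagger},x]=(y,x)$.} To see this, let us normalize all the modes $X_{kn}$ with $k\neq0$ by $n^{1/2-\Delta}$, and the zero modes by $n^{-\Delta}$. By (\ref{comm}), the commutator of two nonzero modes is a combination of normalized zero modes if their mode numbers are opposite, and $n^{-1/2}$ times a combination of normalized modes otherwise. The commutator of a zero mode with a nonzero one is $n^{-1}$ times a normalized mode. All the other coefficients are independent of $n$.

Any product can then be reordered, with creation modes on the left and annihilation modes on the right, up to shorter products with bounded coefficients. An ordered product falls in one of three cases:
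\begin{itemize}
\item It ends in an annihilation mode $X_{m}$, with $m\geq n$. Then the cyclicity of the trace gives $\langle\mathcal{O}X_{m}\rangle=\langle[X_{m},\mathcal{O}]\rangle/(e^{\beta m}-1)$, where the numerator involves shorter products.
\item It contains creation modes but no annihilation modes. Then its average vanishes.
\item It contains only zero modes, of total weight $\Delta$. Then its average is $O((\beta n)^{-\Delta})$, by (\ref{estimates}).
\end{itemize}
By induction on the length, all the averages are bounded. In the limit, the only surviving terms are those in which every mode has been paired through the identity term of a commutator, which is Wick's rule.

\subsection{Number of states}

Fix $\delta>0$, and let $w=w(E)$ be such that, as $E\rightarrow\infty$,
\begin{equation}
\liminf\frac{|w|}{E^{s/2}}>0\ ,\qquad\frac{w}{E^{s-1}}\rightarrow0\ . \label{range}
\end{equation}
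The scale $E^{s/2}$ is that of the charges of the stationary black holes. Let $\Pi$ be the projector on $|W_{0}-w|\leq\delta|w|$, and $\Omega(E,w)$ the number of states in its range with $H\leq E$. For a small fixed $\eta>0$, we determine $\beta$ from $E=(1+2\eta)E_{\beta}$, where $E_{\beta}=\pi^{2}c/(3\beta^{2})$.

We choose $\nu$ with the sign of $w$, and add $M$ quanta to the thermal state by means of $\mathcal{A}=\alpha^{M}$. The integer $M$ does not depend on $E$, and $n$ is the integer closest to $(w/M\nu)^{1/(s-1)}$. By (\ref{range}), $\beta n\rightarrow\infty$ and $n=o(E)$. Writing $\alpha_{\perp}=\tilde{\alpha}-\nu\alpha$, which is orthogonal to $\alpha$, eq.~(\ref{tilde}) gives
\begin{equation}
\left(W_{0}-M\nu n^{s-1}\right)\mathcal{A}=\mathcal{A}W_{0}+n^{s-1}\sum_{j=0}^{M-1}\alpha^{j}\alpha_{\perp}\alpha^{M-1-j}\ .
\end{equation}
Let us measure both terms in the norm $\langle\mathcal{O}^{\dagger}\mathcal{O}\rangle^{1/2}$. By Wick's rule, $\langle\mathcal{A}^{\dagger}\mathcal{A}\rangle\rightarrow M!$, and $\langle(\mathcal{A}^{\dagger}\mathcal{A})^{2}\rangle$ is bounded. The squared norm of the first term is then
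\begin{equation}
\langle\mathcal{A}^{\dagger}\mathcal{A}\,W_{0}^{2}\rangle\leq\langle(\mathcal{A}^{\dagger}\mathcal{A})^{2}\rangle^{1/2}\langle W_{0}^{4}\rangle^{1/2}=o(w^{2})\ ,
\end{equation}
while that of the sum over $j$ tends to $M\,M!\,(\alpha_{\perp},\alpha_{\perp})$. Therefore
\begin{equation}
\frac{\langle\mathcal{A}^{\dagger}(W_{0}-w)^{2}\mathcal{A}\rangle}{w^{2}\,\langle\mathcal{A}^{\dagger}\mathcal{A}\rangle}\rightarrow\frac{(\alpha_{\perp},\alpha_{\perp})}{\nu^{2}M}\ .
\end{equation}
We fix $M$ so that the limit is smaller than $\delta^{2}/2$. Chebyshev's inequality then shows that $\Gamma:=\mathcal{A}^{\dagger}\Pi\mathcal{A}$ fulfills $\langle\Gamma\rangle\geq M!/2$ for large $E$.

The operator $\Gamma$ commutes with $H$, and $0\leq\Gamma\leq\mathcal{A}^{\dagger}\mathcal{A}$. Hence $\tr\,\Gamma^{2}\leq\tr(\mathcal{A}^{\dagger}\mathcal{A})^{2}$ on each energy level, so that $\langle\Gamma^{2}\rangle$ is bounded. If $P$ is the projector on the support of $\Gamma$, the Cauchy-Schwarz inequality gives
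\begin{equation}
\langle P\rangle\geq\frac{\langle\Gamma\rangle^{2}}{\langle\Gamma^{2}\rangle}\geq\mathrm{const}>0\ . \label{P}
\end{equation}
By the first estimate in (\ref{estimates}) and Chernoff's bound, the thermal weight outside the window $|H-E_{\beta}|\leq\eta E_{\beta}$ tends to zero. Each state inside the window has weight at most $e^{-\beta(1-\eta)E_{\beta}}/Z$. The part of the range of $P$ that lies in the window thus has dimension at least a constant times $Ze^{\beta(1-\eta)E_{\beta}}$.

The map $\Pi\mathcal{A}$ is injective on that subspace and raises the energy by $Mn=o(E)$, so its image is counted by $\Omega(E,w)$. This yields
\begin{equation}
\log\Omega(E,w)\geq\frac{1-\eta/2}{\sqrt{1+2\eta}}\;2\pi\sqrt{\frac{cE}{3}}\,\left[1+o(1)\right]\ .
\end{equation}
On the other hand, $\Omega(E,w)\leq Ze^{\beta E}$ for every $\beta$, which gives the same expression with $\eta=0$ as an upper bound. Since $\eta$ is arbitrary, one concludes that, \emph{for every $\delta>0$ and throughout the range (\ref{range}),}
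\begin{equation}
\log\Omega(E,w)=2\pi\sqrt{\frac{cE}{3}}\,\left[1+o(1)\right]\ . \label{quantum}
\end{equation}
This agrees with the sum of (\ref{main}) over both sectors, for $Q_{2}^{\pm}=E/2$.

The same injection, applied level by level, shows that $\langle\Pi\rangle\geq e^{-\beta Mn}\langle P\rangle$. For $w\propto\beta^{-s}$, the thermal probability of finding that charge is then at least $\exp(-C\beta^{-1/(s-1)})$, with $C$ a constant. An entropy of the form (\ref{Sstat}) would instead imply the much stronger suppression $\exp(-C^{\prime}\beta^{-1})$.

\section{Discussion}
\label{Discussion}

The maximal entropy of higher spin black holes at fixed global charges has been found for every $N$, and it is given by the standard Cardy formula with the Brown-Henneaux central charge. The underlying reason is the same in the bulk and in the CFT. An excitation with mode number $n$ carries a spin-$s$ charge of order $n^{s-2}$ per unit energy, and for a primary current both signs are available. It is therefore cheaper to store the charge in a few boundary excitations than in the holonomy. This resembles the condensation described in \cite{RCKG,Rumpf}, with short wavelengths playing the role of large local amplitudes.

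There is no conflict with the perturbative checks in \cite{KP,GHJ}, or with the recent results on modular properties in \cite{ASSW}, which concern the coefficients of an expansion in the chemical potential. Indeed, according to (\ref{det}), the unstable harmonics have $n\gtrsim1/|\mu|$ and recede to infinity as $\mu\rightarrow0$. What fails is the interpretation of the resummed series as the free energy of an equilibrium state at real $\mu\neq0$. The stationary formula (\ref{Sstat}) still gives the entropy of the black holes that have the corresponding holonomy, but it does not count all the states that have the corresponding charges. Note also that the instability is thermodynamic. In the pure Chern-Simons theory the holonomy is conserved, and a decay would require some additional interaction.

The classical analysis refers to the principal embedding with the asymptotic conditions (\ref{hw}). The original boundary conditions of \cite{GK}, in which the chemical potential also enters in $a_{\phi}$, define a different phase space \cite{BHPTT} that has not been examined here. Eq.~(\ref{quantum}) is independent of this choice, but it holds at leading order and has been proved for one higher spin charge at a time. It would be interesting to extend it to several commuting charges, and to find the exact subleading cost in entropy. Finally, since the charge of spin $2N$ is the first higher spin Gelfand-Dickey charge that cannot be freely adjusted, a chemical potential for it is the natural candidate to restore a stable equilibrium. Whether the dominant black holes are then homogeneous, or analogues of those in \cite{DS-KdV}, is left open.

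\end{document}
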